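# Matrix Riesz products and sharp Fourier decay for the windows of self-affine tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Grimm expressed the Fourier transforms of Rauzy windows, and with them the Bragg amplitudes, as a matrix Riesz product. Their theorem concerns inflation tilings of the line whose factor is a Pisot unit. We prove it for every primitive self-affine tiling of $\mathbb R^d$ whose control points form Meyer sets. This includes non-units and non-diagonalisable expansions, and the Meyer hypothesis is necessary. The product formula for the amplitudes holds even without it. We then determine, up to constant factors, the mean-square decay of the window transforms and of the Bragg intensities. Examples show that the pointwise decay is not determined by the boundary of the window.

## 1. Known results and what is new

Consider a primitive inflation of $\mathbb R$ whose factor is a Pisot–Vijayaraghavan (PV) unit. Baake and Grimm [1, Thm. 4.6, Cor. 4.7, Thm. 5.3] proved that its normalised internal Fourier cocycle converges compactly and that the limit gives the Fourier transforms of the windows. They also proved that the control points are uniformly distributed in the windows. The related literature is as follows.

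- **The cocycle.** It has been carried over to higher dimensions when the internal space is Euclidean [2, 3]. The June 2026 survey [4] records that it has not been established for non-Euclidean internal spaces, which are the ones needed for non-units.
- **Windows.** Non-unit windows and their multiple tilings are treated by Sing [5] and Minervino–Thuswaldner [6], and for certain diagonalisable expansions by Lee [7]. Baake and Strungaru [8] relate amplitudes to windows for inflations by a PV number, including non-units. Barge and Kellendonk [9] show that Meyer substitution tilings are finite-to-one over their maximal equicontinuous factor.
- **Bragg positions.** For finite local complexity, see Gähler–Klitzing [10] and Solomyak [11]. Lee and Solomyak [12] drop that assumption; their sufficient condition for eigenvalues assumes recognisability and an algebraic condition on the expansion. They also show that a relatively dense set of eigenvalues forces the Meyer property.
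- **Decay.** The dimension $s$ of a window boundary can be computed from boundary graphs [5, 13]. Baake and Grimm [1, Sec. 6.2] point to an example in [14] with Fourier decay exponent $1-s$, and ask for a general result.

This paper adds three results.

1. **Theorem A** gives the product formula for all amplitudes of every primitive inflation. It assumes no finite local complexity, recognisability or arithmetic condition.
2. **Theorem B** establishes the internal cocycle for all Meyer inflations, in every dimension and for every expansion. This includes the non-Euclidean case left open in [4].
3. **Theorem C** gives two-sided decay estimates and answers the question in [1]. To my knowledge it is new already for PV units on the line. Section 7 shows that both of its pointwise bounds are attained.

The geometric facts in Proposition 1 and Theorem B(a) overlap with [5–7, 9, 12]. They are proved here in the generality needed.

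## 2. Setting and results

Write $e(s)=e^{2\pi \mathrm i s}$, and $|\cdot|$ for Haar measure. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

### 2.1 Inflations

Let $\phi$ be a linear map of $\mathbb R^d$ whose eigenvalues all have modulus $>1$, and put $\lambda=|\det\phi|$. Let $P_i$ be finitely many non-empty compact prototiles, each the closure of its interior and with null boundary. An *inflation* is a subdivision
$$\phi P_j=\bigcup_i\bigcup_{t\in T_{ij}}(P_i+t)$$
into finitely many tiles with disjoint interiors. We always assume that $M=(\#T_{ij})$ is primitive.

Let $T^{(n)}_{ij}$ be the set of positions of the tiles of type $i$ in the supertile $\phi^nP_j$. Its elements are the sums $\sum_{l<n}\phi^lt_l$ with $t_l\in T_{i_li_{l+1}}$, $i_0=i$ and $i_n=j$. Different choices give different sums.

As in [1, Sec. 5] and [12, Sec. 4], we pass to a power of the inflation that has a legal fixed tiling $\{P_i+x:x\in\Lambda_i\}$. *Legal* means that every finite patch occurs, up to translation, in a supertile. Thus
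$$\Lambda_i=\bigsqcup_j\ \bigsqcup_{t\in T^{(n)}_{ij}}(\phi^n\Lambda_j+t).\tag{1}$$

We choose each prototile to be an actual tile of this tiling, so that $0\in\Lambda_i$ for every $i$. Other choices of control points only translate the sets $\Lambda_i$. By (1), $T_{ij}\subset\Lambda_i$. Legality and primitivity give
$$\text{each }x\in\Lambda_i\text{ lies in }T^{(n)}_{ij}-T^{(n)}_{ij}\text{ for all }j\text{ and all large }n.\tag{2}$$

Put $T=\bigcup T_{ij}$. The *return module* $\Gamma$ is the group generated by the sets $\Lambda_i-\Lambda_i$. By (1) and (2), it is also generated by $\bigcup_{n\ge0}\phi^nT$.

The vector $u=(|P_i|)_i$ satisfies $u^{\mathsf T}M=\lambda u^{\mathsf T}$. Let $Mv=\lambda v$ with $u^{\mathsf T}v=1$. By the Perron–Frobenius theorem, $\lambda^{-n}M^n\to vu^{\mathsf T}$ exponentially fast. On vectors indexed by prototiles we use the norm $\|a\|=\sum u_i|a_i|$, and on matrices its operator norm.

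For a bounded function $g$ on $\Lambda_i$, put
$$\mathsf M_i(g)=\lim_{n\to\infty}\frac1{|F_n|}\sum_{x\in\Lambda_i\cap F_n}g(x),$$
provided the limit exists and is the same for all van Hove sequences $(F_n)$. With $\chi_k(x)=e(-k\cdot x)$, the *amplitudes* are $A_i(k)=\mathsf M_i(\chi_k)$.

For a character $\chi$ of $\Gamma$, define
$$B(\chi)_{ij}=\sum_{t\in T_{ij}}\chi(t),\qquad \Pi_n(\chi)=\lambda^{-n}B(\chi)B(\chi\circ\phi)\cdots B(\chi\circ\phi^{n-1}).$$
Then $\lambda^n\Pi_n(\chi)_{ij}=\sum_{t\in T^{(n)}_{ij}}\chi(t)$. Finally, let
$$E=\Big\{k\in\mathbb R^d:\ \sum_{n\ge0}\operatorname{dist}(k\cdot\phi^nt,\mathbb Z)^2<\infty\text{ for all }t\in T\Big\}.$$

**Theorem A.** *For every primitive inflation and every $k\in\mathbb R^d$, the vector $A(k)$ exists and*
$$\lim_{n\to\infty}\Pi_n(\chi_k)=A(k)\,u^{\mathsf T}.$$
*If $k\in E$, the convergence is exponentially fast. If $k\notin E$, then $A(k)=0$.*

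Taking $k=0$ shows that $v_i$ is the density of $\Lambda_i$.

### 2.2 The internal space

Suppose $\Gamma$ is finitely generated. Put $V=\Gamma\otimes\mathbb R$. Let $\Phi:V\to V$ extend $\phi|_\Gamma$, and let $\mathrm{pr}:V\to\mathbb R^d$ extend the inclusion of $\Gamma$. The map $\mathrm{pr}$ is onto, since each $\Lambda_i$ is relatively dense.

We say that the *Pisot condition* holds if $\Gamma$ is finitely generated and $\Phi$ has spectral radius $<1$ on $V^s=\ker\mathrm{pr}$.

**Proposition 1.** *The following are equivalent:*

1. *the Pisot condition holds;*
2. *every $\Lambda_i$ is a Meyer set, that is, $\Lambda_i-\Lambda_i$ is uniformly discrete;*
3. *$\{k:A(k)\neq0\}$ spans $\mathbb R^d$;*
4. *$E$ spans $\mathbb R^d$.*

A relatively dense subset of a model set is a Meyer set. So no covering model set exists unless the Pisot condition holds.

The condition holds on the line for every PV number, unit or not. Indeed, the tile lengths can be scaled into $\mathbb Q(\lambda)$, so $V=\mathbb Q(\lambda)\otimes_{\mathbb Q}\mathbb R$. It also holds whenever $\Gamma$ is a lattice in $\mathbb R^d$, whatever the Jordan form of $\phi$.

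Assume the Pisot condition, and define
$$L=\bigcup_{n\ge0}\phi^{-n}\Gamma,\qquad H_0=\varprojlim_n L/\phi^n\Gamma,\qquad O=\varprojlim_n\Gamma/\phi^n\Gamma,\qquad H=V^s\times H_0 .$$
Since $\phi\Gamma$ has finite index in $\Gamma$, the group $L$ embeds in $V$, and $O$ is a compact open subgroup of $H_0$. The group $H_0$ is trivial exactly in the unit case $\phi\Gamma=\Gamma$.

Write $V=V^u\oplus V^s$, where $V^u\cong\mathbb R^d$ is the expanding subspace. For $x\in L$, let $x^\star\in H$ consist of the $V^s$-component of $x$ and its image in $H_0$. The map $\phi$ induces an automorphism $Q$ of $H$ with $(\phi x)^\star=Qx^\star$. Moreover, $Q^n\to0$ uniformly on compact sets.

Lemma 5 shows that $\mathcal L=\{(x,x^\star):x\in L\}$ is a lattice in $\mathbb R^d\times H$. We normalise Haar measure on $H$ so that $\mathcal L$ has covolume $1$. The same lemma gives, for each $k\in E$, a unique character $k^\star\in\widehat H$ with $\chi_k(x)=k^\star(x^\star)$ on $L$.

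For $y\in\widehat H$, put
$$Ry=y\circ Q,\qquad \underline B(y)_{ij}=\sum_{t\in T_{ij}}y(t^\star),\qquad \underline B^{(n)}(y)=\underline B(y)\underline B(Ry)\cdots\underline B(R^{n-1}y).$$
The windows and their transforms are
$$W_i=\overline{\Lambda_i^\star},\qquad f_i(y)=\int_{W_i}y(h)\,dh .$$

Choose $\theta\in(0,1)$ and a Euclidean norm on $V^s$ with $\|\Phi\xi\|\le\theta\|\xi\|$. Write characters of $H$ as $y=(\eta,\zeta)$, where $y(\xi,o)=e(\eta\cdot\xi)\zeta(o)$. Define
$$K=\{\|\xi\|\le1\}\times O,\qquad U=\{\|\eta\|\le1\}\times O^\perp,\qquad K_n=Q^nK,\qquad U_n=R^{-n}U .$$
The $K_n$ form a decreasing neighbourhood base at $0$. The $U_n$ increase, and every compact subset of $\widehat H$ lies in one of them.

**Theorem B.** *Assume the Pisot condition. There is an integer $c\ge1$ such that the following hold.*

*(a) Each $W_i$ is compact, is the closure of its interior, has null boundary, and satisfies $|W_i|=cv_i$. The union*
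$$W_i=\bigcup_j\bigcup_{t\in T_{ij}}(QW_j+t^\star)\tag{3}$$
*is disjoint up to null sets.*

*(b) Uniformly on compact subsets of $\widehat H$, and exponentially fast,*
$$\lambda^{-n}\underline B^{(n)}(y)\longrightarrow c^{-1}f(y)\,u^{\mathsf T}.$$
*Let $r_W$ bound the norm of the $V^s$-coordinate on all windows. For $y\in U_l$ and $n\ge l$,*
$$\big\|\lambda^{-n}\underline B^{(n)}(y)v-c^{-1}f(y)\big\|\le2\pi r_W\,\theta^{\,n-l}.\tag{4}$$

*(c) For every continuous function $g$ on $H$,*
$$\mathsf M_i\big(\chi_k(x)g(x^\star)\big)=\begin{cases}c^{-1}\int_{W_i}k^\star(h)g(h)\,dh,&k\in E,\\0,&k\notin E.\end{cases}$$
*In particular, $\Lambda_i^\star$ is uniformly distributed in $W_i$, and $A_i(k)=c^{-1}f_i(k^\star)$ for $k\in E$.*

Taking $g(h)=e(-k\cdot D(h))$ in (c) gives the amplitudes of the deformed set $\{x+D(x^\star):x\in\Lambda_i\}$, counted with multiplicity, for any continuous $D:H\to\mathbb R^d$. If $D$ is a homomorphism, then $g$ is a character, so these amplitudes are also given by the product in (b).

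**Remark.** The vanishing statement in (c) needs the return module. The module $\mathbb Z[\lambda]$ used in [1] can be too large. For example, colour each Fibonacci point by its residue modulo $2\mathbb Z[\tau]$, where $\tau$ is the golden ratio. This gives a primitive eight-letter inflation whose left endpoints generate $\mathbb Z[\tau]$. The points of type $a$ and colour $0$ form a model set in $2\mathbb Z[\tau]$. It has a Bragg peak at $1/(2\sqrt5)$, which is not in $\mathbb Z[\tau]/\sqrt5$.

### 2.3 Decay

**Theorem C.** *Assume the Pisot condition and fix $i$. If $\partial W_i=\emptyset$, then $f_i$ has compact support. Otherwise there are an integer $p\ge0$ and a number $\rho\in[1,\lambda)$, the spectral radius of a finite graph, such that the following hold.*

*(a) There is $r_0$ such that, uniformly in $n\ge1$ and in all balls $J\subset\mathbb R^d$ of radius at least $r_0$,*
$$\int_{\widehat H\setminus U_n}|f_i(y)|^2dy\ \asymp\ \frac1{|J|}\sum_{\substack{k\in E\cap J\\k^\star\notin U_n}}|A_i(k)|^2\ \asymp\ |\partial W_i+K_n|\ \asymp\ n^p\Big(\frac\rho\lambda\Big)^n .$$

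*(b) We have $\sup_{y\notin U_n}|f_i(y)|\le Cn^p(\rho/\lambda)^n$. The pointwise rate $\delta_i=\limsup_n\sup_{y\notin U_n}|f_i(y)|^{1/n}$ satisfies*
$$\sqrt\rho/\lambda\le\delta_i\le\rho/\lambda .$$

*(c) Suppose $H=\mathbb R^m$ and $Q$ is a similarity. Then $\partial W_i$ has Hausdorff and box dimension $s=m\log\rho/\log\lambda$, and*
$$\int_{\|y\|>r}|f_i(y)|^2dy\ \asymp\ r^{-(m-s)}(\log r)^p\qquad(r\ge2).$$
*The exponent $\beta_i=\sup\{\beta:f_i(y)=O(\|y\|^{-\beta})\}$ lies in $[m-s,\ m-s/2]$.*

Part (c) covers all quadratic PV units and all cubic PV units with non-real conjugates. It shows that $1_{W_i}$ belongs to the $L^2$ Sobolev space of order $\alpha$ exactly when $\alpha<(m-s)/2$. The logarithm does occur. The window in [1, Sec. 7] that consists of a geometric sequence of intervals has $s=0$ and $p=1$.

Combining (4) with Theorem C(b) upgrades compact convergence to an estimate on all of $\widehat H$. For some $\gamma<1$,
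$$\sup_{y\in\widehat H}\big\|\,1_{U_n}(y)\,\lambda^{-2n}\underline B^{(2n)}(y)v-c^{-1}f(y)\big\|=O(\gamma^n).$$

## 3. Proof of Theorem A

For a character $\chi$ of $\Gamma$, put $\epsilon_n(\chi)=\max_{t\in T}|1-\chi(\phi^nt)|$. The next lemma combines the telescoping argument of [1] with the return-vector estimate familiar from Bufetov–Solomyak [15].

**Lemma 2.**

*(a) If $\epsilon_n(\chi)\le C\vartheta^n$ with $\vartheta<1$, then $\Pi_n(\chi)\to a\,u^{\mathsf T}$ exponentially fast for some vector $a$. The rate and constant depend only on $C$, $\vartheta$ and the inflation.*

*(b) If $\sum\epsilon_n(\chi)^2=\infty$, then $\Pi_n(\chi)\to0$. In this case put $a=0$.*

*In both cases $\mathsf M_i(\chi)=a_i$.*

*Proof.* The operator norm is $\|X\|=\max_ju_j^{-1}\sum_iu_i|X_{ij}|$. Hence
$$\|\lambda^{-1}B(\chi\circ\phi^n)\|\le1,\qquad \|\lambda^{-1}(B(\chi\circ\phi^n)-M)\|\le\epsilon_n .$$

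(a) Replacing the factors by $M/\lambda$ one at a time gives
$$\|\Pi_n-\Pi_l\,(M/\lambda)^{n-l}\|\le\sum_{b\ge l}\epsilon_b\qquad(n\ge l).$$
Applying this to $v$ shows that $\Pi_nv$ converges exponentially fast to some vector $a$. Now take $l=\lfloor n/2\rfloor$ and use $(M/\lambda)^{n-l}\to vu^{\mathsf T}$.

(b) Choose $t\in T$ with $\sum_n|1-\chi(\phi^nt)|^2=\infty$. By (2), there are $i$ and $r$ such that $t\in T^{(r)}_{ij}-T^{(r)}_{ij}$ for all $j$. Let $\chi'$ be any character. Every column of $\lambda^r\Pi_r(\chi')$ has an entry containing two terms whose sum has modulus
$$|1+\chi'(t)|\le2-\tfrac14|1-\chi'(t)|^2 .$$
Therefore $\|\Pi_r(\chi')\|\le1-\kappa|1-\chi'(t)|^2$, with $\kappa>0$ independent of $\chi'$. The series $\sum_n|1-\chi(\phi^nt)|^2$ diverges along some residue class modulo $r$. Grouping the factors of $\Pi_n(\chi)$ into blocks of length $r$ that start in this class gives $\Pi_n(\chi)\to0$.

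It remains to compute the mean. The supertiles $\phi^n(P_j+x)$, $x\in\Lambda_j$, tile $\mathbb R^d$. Such a supertile has volume $\lambda^nu_j$. By (1), its tiles of type $i$ contribute $\chi(\phi^nx)\lambda^n(\Pi_n)_{ij}$ to the exponential sum.

In case (a), (2) gives $|1-\chi(\phi^nx)|\le2\sum_{b\ge n}\epsilon_b$, uniformly in $x$. So in both cases the contribution equals the volume times $a_i+O(o_n)$, where $o_n\to0$ does not depend on the supertile. For a bounded measurable set $F$ it follows that
$$\Big|\sum_{x\in\Lambda_i\cap F}\chi(x)-a_i|F|\Big|\le Co_n|F|+C\,\big|\{q:\operatorname{dist}(q,\partial F)\le r_n\}\big|,$$
where $r_n$ does not depend on $F$. Divide by $|F|$, let $F$ run through a van Hove sequence, and then let $n\to\infty$. ∎

For the characters $\chi_k$, no case lies between (a) and (b). This follows from Pisot's Hankel determinant argument, which uses two classical facts [16, Ch. I].

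- *Kronecker:* $\sum a_nz^n$ is rational if $\det(a_{i+j})_{0\le i,j\le n}=0$ for all large $n$.
- *Fatou:* a rational power series with integer coefficients is a quotient of integer polynomials whose denominator has constant term $1$.

**Lemma 3.** *Let $k\in E$, $t\in T$ and $s_n=k\cdot\phi^nt$. Then $\operatorname{dist}(s_n,\mathbb Z)$ decays exponentially. Moreover, there is a monic $P\in\mathbb Z[x]$ with $k\cdot\phi^nP(\phi)t=0$ for all $n\ge0$.*

*Proof.* Write $s_n=a_n+\varepsilon_n$ with $a_n\in\mathbb Z$ and $(\varepsilon_n)\in\ell^2$. By Cayley–Hamilton there are real numbers $c_0=1,c_1,\dots,c_d$ with $\sum_lc_ls_{n-l}=0$ for $n\ge d$. So the sequences
$$b_n=\sum_lc_la_{n-l}\quad(n\ge d),\qquad b'_n=\sum_lc_lb_{n-l}\quad(n\ge2d)$$
are square-summable.

In the matrix $(a_{i+j})_{0\le i,j\le n}$, replace each column $j\ge d$ by $\sum_lc_l\,(\text{column }j-l)$. Then do the same with the rows. The determinant is unchanged. The $(i,j)$ entry becomes $b_{i+j}$ if exactly one index is at least $d$, and $b'_{i+j}$ if both are.

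Column $j$ thus has Euclidean norm at most $\gamma_j$, where $\gamma_j$ is independent of $n$ and $\gamma_j\to0$. By Hadamard's inequality the determinants tend to $0$. They are integers, so they eventually vanish.

Hence $\sum a_nz^n$ is rational, and so is $\sum\varepsilon_nz^n$. The coefficients of the latter tend to $0$, so it has no pole in the closed unit disc. Therefore $\varepsilon_n$ decays exponentially.

By Fatou's lemma, some monic $P\in\mathbb Z[x]$, applied to the shift, annihilates $(a_n)$. Thus $k\cdot\phi^nP(\phi)t\to0$. This is a linear recurrence sequence whose characteristic roots all have modulus $>1$, so it vanishes identically. ∎

Theorem A now follows from Lemmas 2(a) and 3 when $k\in E$, and from Lemma 2(b) when $k\notin E$. ∎

## 4. The cut and project scheme

When $\Gamma$ is finitely generated, let $\Gamma^*\subset V^*$ be its dual lattice. For $k\in\mathbb R^d$, let $\tilde k\in V^*$ be the functional $x\mapsto k\cdot\mathrm{pr}(x)$.

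**Lemma 4.** *Let $\Gamma$ be finitely generated and $k\in E$. There are $n_0$ and $\eta\in V^*$ such that $\eta\Phi^n\to0$ and $\tilde k-\eta$ is integer-valued on $\Phi^{n_0}\Gamma$.*

*Proof.* We have $e(k\cdot\phi^nx)\to1$ for every $x\in\Gamma$. So $\tilde k\Phi^n\equiv\eta_n\pmod{\Gamma^*}$ for some $\eta_n\to0$. The differences $\eta_{n+1}-\eta_n\Phi$ lie in $\Gamma^*$ and tend to $0$. They therefore vanish for all $n$ from some $n_0$ on. Take $\eta=\eta_{n_0}\Phi^{-n_0}$. ∎

**Lemma 5.** *Assume the Pisot condition.*

*(a) $\mathcal L$ is a lattice in $\mathbb R^d\times H$, and $Q$ multiplies Haar measure by $1/\lambda$.*

*(b) $L^\star$ is dense in $H$.*

*(c) We have $k\in E$ if and only if $\chi_k(x)=k^\star(x^\star)$ on $L$ for some $k^\star\in\widehat H$, which is then unique. The characters of $\mathbb T=(\mathbb R^d\times H)/\mathcal L$ are exactly the maps $(q,h)\mapsto e(k\cdot q)k^\star(h)$ with $k\in E$.*

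*Proof.* (a) Identify $\mathbb R^d\times H$ with $V\times H_0$. The group $\mathcal L$ meets the open subgroup $V\times O$ in the diagonal copy of $\Gamma$, which is discrete and cocompact there. Also $\mathcal L+(V\times O)=V\times H_0$, because $H_0/O=L/\Gamma$. So $\mathcal L$ is a lattice. The automorphism $\phi\times Q$ maps $\mathcal L$ onto itself, and hence preserves Haar measure.

(b) Suppose $(\eta,\zeta)\in\widehat H$ is trivial on $L^\star$. Extend $\eta$ by zero on $V^u$. For large $n$, the character $\zeta$ is trivial on $Q^nO$, so $\eta\Phi^n\in\Gamma^*$. Since $\eta\Phi^n\to0$, we get $\eta=0$. Then $\zeta$ is trivial on the dense image of $L$ in $H_0$, so it is trivial.

(c) Let $k\in E$ and take $\eta$ from Lemma 4. It vanishes on $V^u$. The character $\chi_k(x)e(\eta(x))$ of $L$ factors through $L/\phi^{n_0}\Gamma=H_0/Q^{n_0}O$. It thus defines some $\zeta\in\widehat{H_0}$, and $k^\star=(-\eta,\zeta)$ works. Uniqueness follows from (b).

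Conversely, for $y\in U_l$ we have
$$\epsilon_n(y\circ\star)=\max_{t\in T}|1-(R^ny)(t^\star)|\le C\theta^{\,n-l}\qquad(n\ge0).\tag{5}$$
So $\chi_k=y\circ\star$ implies $k\in E$. The last assertion restates what it means for a character of $\mathbb R^d\times H$ to be trivial on $\mathcal L$. ∎

## 5. Proofs of Theorem B and Proposition 1

**Proof of Theorem B(a).** By (2), each point of $\Lambda_i^\star$ is a finite sum $\sum_lQ^l(t_l-t_l')^\star$ with $t_l,t_l'\in T$. Hence $W_i$ is a compact subset of $V^s\times O$. Applying $\star$ to (1) and taking closures gives (3).

More generally, $W_i$ is the union of its *pieces of level $n$*. These are the sets $Q^nW_j+t^\star$, indexed by the pairs $(j,t)$ with $t\in T^{(n)}_{ij}$.

*Interior.* Let $Z=\bigcup_iP_i\times(-W_i)$. If $q\in P_i+x$ with $x\in\Lambda_i$, then
$$(q,0)=(q-x,-x^\star)+(x,x^\star)\in Z+\mathcal L.$$
So the closed set $Z+\mathcal L$ contains $\mathbb R^d\times L^\star$, and therefore equals $\mathbb R^d\times H$. By Baire's theorem some $W_j$ has an interior point. By primitivity all of them do. Each point of $W_i$ lies in pieces that shrink to it, so $W_i$ is the closure of its interior.

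*Measure.* Put $w_i=|W_i|>0$. By (3), $\lambda w\le Mw$. Both sides have the same scalar product with the positive vector $u$, so equality holds. Thus (3) is disjoint up to null sets, and $w=cv$ with $c=u^{\mathsf T}w>0$.

*Boundary.* Put $b_i=|\partial W_i|$, and fix indices $i_0$ and $j_0$. For some $n$, the interior of $W_{i_0}$ contains a piece $Q^nW_{j_0}+t^\star$. Each $\partial W_i$ is covered by the boundaries of the level-$n$ pieces of $W_i$. For $i=i_0$, the chosen piece can be omitted. Multiplying by $u_i$ and summing gives
$$\lambda^nu^{\mathsf T}b\le u^{\mathsf T}M^nb-u_{i_0}b_{j_0}=\lambda^nu^{\mathsf T}b-u_{i_0}b_{j_0}.$$
So $b_{j_0}=0$.

*Integrality.* The function
$$\Theta(q,h)=\sum_i\sum_{z\in L}1_{P_i}(q+z)\,1_{W_i}(-h-z^\star)$$
is a bounded integer-valued function on $\mathbb T$, with integral $u^{\mathsf T}w=c$. By the subdivision of $\phi P_j$ and by (3), almost everywhere
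$$\begin{aligned}\Theta(\phi^{-1}q,Q^{-1}h)&=\sum_{j,z}1_{\phi P_j}(q+z)\,1_{QW_j}(-h-z^\star)\\&=\sum_{i,j,z}\ \sum_{t\in T_{ij}}1_{P_i}(q+z-t)\,1_{QW_j+t^\star}\big(-h-(z-t)^\star\big)=\Theta(q,h).\end{aligned}$$
By Lemma 5(c), the Fourier coefficients of $\Theta$ are indexed by $E$. The identity shows that they are constant along orbits of $\phi^{\mathsf T}$. Every non-zero orbit is infinite and the coefficients are square-summable, so $\Theta$ is almost everywhere constant. Hence $c$ is an integer. ∎

**Proof of Theorem B(b).** We have $\lambda^{-n}\underline B^{(n)}(y)=\Pi_n(y\circ\star)$. By (5) and Lemma 2(a), this converges to some $a(y)u^{\mathsf T}$, exponentially fast and uniformly on each $U_l$. Integrating $y$ over (3) and iterating gives
$$f(y)=\lambda^{-n}\underline B^{(n)}(y)\,f(R^ny).\tag{6}$$
Since $f(R^ny)\to cv$, we get $f(y)=c\,a(y)$.

If $y\in U_l$ and $n\ge l$, then $|1-R^ny|\le2\pi r_W\theta^{n-l}$ on every window. Hence $\|v-c^{-1}f(R^ny)\|\le2\pi r_W\theta^{n-l}$. Now (4) follows from (6) and $\|\Pi_n\|\le1$. ∎

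**Proof of Theorem B(c).** By the Stone–Weierstrass theorem on $W_i$, it suffices to take $g=y\in\widehat H$. Put $\chi=\chi_k\cdot(y\circ\star)$.

If $k\in E$, then $\chi=(k^\star y)\circ\star$. Lemma 2 and part (b) give $\mathsf M_i(\chi)=c^{-1}f_i(k^\star y)$.

If $k\notin E$, then $\epsilon_n(\chi_k)\le\epsilon_n(\chi)+\epsilon_n(y\circ\star)$ and (5) show that $\sum\epsilon_n(\chi)^2=\infty$. So $\mathsf M_i(\chi)=0$. ∎

**Proof of Proposition 1.**

1⇒2. The set $\Lambda_i-\Lambda_i$ lies in $\{z\in L:z^\star\in W_i-W_i\}$. This set is uniformly discrete, because $\mathcal L$ is a lattice and $W_i$ is compact.

2⇒3. By Meyer's theorem [17], the set of $k$ with $|1-\chi_k|\le\frac12$ on a given Meyer set is relatively dense. Applied to $\Lambda_i$, this gives $|A_i(k)|\ge v_i/2$ for a relatively dense set of $k$.

3⇒4. This follows from Theorem A.

4⇒1. Choose a basis of $\mathbb R^d$ in $E$. Multiply the polynomials of Lemma 3 over this basis and over $T$. We get a monic $P\in\mathbb Z[x]$ with $P(\phi)t=0$ for all $t\in T$. So $\Gamma$ is finitely generated.

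Put $X=\{\tilde k:k\in\mathbb R^d\}$ and $X^s=\{\eta\in V^*:\eta\Phi^n\to0\}$. Let $S$ be the real span of $\mathbb Q\Gamma^*\cap(X\oplus X^s)$. The space $S$ is invariant under the transpose of $\Phi$, whose spectra on $X$ and $X^s$ are disjoint. Therefore $S=(S\cap X)\oplus(S\cap X^s)$.

Lemma 4 now gives $\tilde k\in S$ for all $k\in E$, so $X\subset S$. The annihilator of $S$ is thus a rational subspace of $\ker\mathrm{pr}$. It is zero, because $\mathrm{pr}$ is injective on $\Gamma$. Hence $V^*=X\oplus X^s$, and so $\Phi^n\to0$ on $\ker\mathrm{pr}$. ∎

## 6. Proof of Theorem C

Fix $i$ and write $W=W_i$. We compare every quantity in the theorem with
$$\sigma_n=\sup_{h\in K_n}|W\triangle(W+h)| .$$

### 6.1 Counting boundary pieces

We use a standard consequence of Perron–Frobenius theory [18, Ch. III]. In a finite directed graph, the number of paths of length $n$ from a given vertex is either eventually zero or $\asymp n^p\rho^n$. Here $p\ge0$ is an integer, and $\rho\ge1$ is the spectral radius of the part reachable from that vertex. The graph below is a variant of the boundary graphs in [5, 13].

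**Lemma 6.** *If $\partial W=\emptyset$, then $\sigma_n=0$ for large $n$. Otherwise there are $p$ and $\rho\in[1,\lambda)$ with*
$$\sigma_n\asymp|\partial W+K_n|\asymp n^p(\rho/\lambda)^n .$$

*Proof.* **Step 1: finitely many types.** The *offset* from a level-$n$ piece $(j,t)$ of $W$ to another one $(j',t')$ is $z=\phi^{-n}(t'-t)\in L$. Offsets are bounded in $\mathbb R^d$, because $\sum_l\|\phi^{-l}\|<\infty$. If both pieces meet one translate of $K_n$, then $z^\star$ lies in a fixed compact set. Since $\mathcal L$ is discrete, $z$ then lies in a fixed finite set. Consequently,
$$\text{a translate of }K_n\text{ meets a bounded number of level-}n\text{ pieces.}\tag{7}$$

The *neighbours* of a level-$n$ piece $Y=Q^nW_j+t^\star$ are the level-$n$ pieces of $W$ that meet $Y+K_n$. The *type* of $Y$ consists of $j$ and the set of pairs $(j',z)$ giving the indices and offsets of its neighbours. By the previous paragraph, there are finitely many types.

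Call $Y$ *active* if $Y+K_n\not\subset W$. This is equivalent to
$$W_j+K\not\subset\Omega,\qquad\text{where }\ \Omega=\bigcup_{(j',z)}(W_{j'}+z^\star).$$
So activity depends only on the type.

The *children* of $(j,t)$ are the pieces $(l,t+\phi^nx)$ with $x\in T_{jl}$. A child $Y'$ satisfies $Y'+K_{n+1}\subset Y+K_n$. So the parent of an active piece is active, and every neighbour of a child is a child of a neighbour. The offsets between children have the form $\phi^{-1}(z+x'-x)$. Hence the type of $Y$ determines the types of its children.

Form the graph whose vertices are the active types, with one edge for each active child. The active pieces of level $n$ correspond to the paths of length $n$ from the type of $W$. Let $N_n$ be their number.

**Step 2: $\sigma_n\asymp\lambda^{-n}N_n$.** We have
$$|W\triangle(W+h)|=2\,|\{x\in W:x+h\notin W\}|.$$
For $h\in K_n$, the set on the right lies in the union of the active pieces. This gives the upper bound.

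For an active type, the set $\{(x,h)\in W_j\times K:x+h\notin\Omega\}$ is non-empty and relatively open in $W_j\times K$. That product is the closure of its interior, so the set has positive measure. Let $\kappa>0$ be the least of these finitely many measures. The pieces are disjoint up to null sets, so
$$\int_{K_n}|\{x\in W:x+h\notin W\}|\,dh\ \ge\ \kappa\lambda^{-2n}N_n .$$
Since $|K_n|=\lambda^{-n}|K|$, the lower bound follows.

**Step 3: the boundary.** A piece meets $\partial W$ if and only if it has an infinite chain of active descendants. Indeed, every piece that contains a boundary point is active. Conversely, an infinite active chain shrinks to a point of $W$, and every neighbourhood of that point meets the complement of $W$.

Let $N_n'$ count the level-$n$ pieces that meet $\partial W$, and let $r$ be the number of types. Every path of length $r$ contains a cycle. So a piece with an active descendant $r$ levels down meets $\partial W$, and
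$$N'_n\le N_n\le CN'_{n-r}\qquad(n\ge r).$$
If $\partial W=\emptyset$, it follows that $N_n$ and $\sigma_n$ eventually vanish. Otherwise $N'_n\asymp N_n\asymp n^p\rho^n$.

The set $\partial W+K_n$ is covered by the $N'_n$ sets $Y+K_n$ for which $Y$ meets $\partial W$. It also contains sets $x_Y+K_n$ with $x_Y\in Y\cap\partial W$, and these have bounded overlap by (7). Thus $|\partial W+K_n|\asymp\lambda^{-n}N'_n$. Finally, $|\partial W+K_n|\to|\partial W|=0$, which forces $\rho<\lambda$. ∎

### 6.2 From translations to Fourier tails

Symmetric differences are a known tool for bounding Fourier tails of Euclidean sets from below; see [19]. The version here applies to any finite measure, and hence also to Bragg peaks. Its key input is that $\|1_W-1_{W+h}\|_2^2$, and not only its square root, is subadditive in $h$.

**Lemma 7.** *Let $\nu$ be a finite positive measure on $\widehat H$ with*
$$\int|1-y(h)|^2\,d\nu(y)=|W\triangle(W+h)|\qquad\text{for all }h\in K.\tag{8}$$
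*Then $\nu(\widehat H\setminus U_n)\asymp\sigma_n$ for $n\ge0$, with constants depending only on $\dim V^s$.*

*Proof.* Let $\nu_n$ be the image of $\nu$ under $R^n$, and put $\tau_n=\nu_n(\widehat H\setminus U)=\nu(\widehat H\setminus U_n)$. Put $D(h)=|W\triangle(W+Q^nh)|$. Then $D$ is subadditive and $\sup_KD=\sigma_n$. Since $Q^nK\subset K$,
$$D(h)=\int|1-y(h)|^2\,d\nu_n(y)\qquad(h\in K).$$

For $y=(\eta,\zeta)$, let $\omega(y)$ be the average of $|1-y(h)|^2$ over $h\in K$. If $\zeta\notin O^\perp$, then $\omega(y)=2$. Otherwise $\omega(y)$ is the average of $|1-e(\eta\cdot\xi)|^2$ over the unit ball. This is at least $\kappa\min(1,\|\eta\|^2)$, for some $\kappa\in(0,1]$ depending only on $\dim V^s$. Averaging $D$ over $K$ therefore gives
$$\kappa\,\tau_n+\kappa\int_U\|\eta\|^2\,d\nu_n\le\sigma_n.\tag{9}$$
This proves the upper bound for $\tau_n$.

For the lower bound, fix an integer $b\ge8\pi^2/\kappa$. Any $h=(\xi,o)\in K$ is the sum of $(\xi/b,o)$ and $b-1$ copies of $(\xi/b,0)$. Each summand $h'$ satisfies $|1-y(h')|\le2\pi\|\eta\|/b$ for $y\in U$. By (9),
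$$D(h')\le4\tau_n+\frac{4\pi^2}{b^2\kappa}\,\sigma_n\le4\tau_n+\frac{\sigma_n}{2b}.$$
Subadditivity gives $\sigma_n\le4b\tau_n+\sigma_n/2$. Hence $\sigma_n\le8b\tau_n$. ∎

### 6.3 Conclusion

**Proof of (a).** Normalise Haar measure on $\widehat H$ so that Plancherel's theorem holds. Then $d\nu=|f_i|^2dy$ satisfies (8). Lemmas 6 and 7 give the estimate for the integral. They also give compact support when $\partial W=\emptyset$.

Next consider the Bragg peaks. Since $\mathcal L$ is discrete and projects injectively to $\mathbb R^d$, there is a ball $\Delta$ about $0$ such that $\Delta\times(W+K)$ maps injectively to $\mathbb T$. Choose a smooth $\psi\ge0$ supported in $\Delta$ with $\|\psi\|_2=1$, and put $\Psi(k)=|\int\psi(q)e(k\cdot q)\,dq|^2$.

Fix $k_0\in\mathbb R^d$. Apply Parseval's identity on $\mathbb T$ to $\psi(q)e(-k_0\cdot q)\,g(h)$, first with $g=1_W$ and then with $g=1_W-1_{W+h'}$ for $h'\in K$. By Lemma 5(c), this shows that
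$$\nu_{k_0}=\sum_{k\in E}\Psi(k-k_0)\,|f_i(k^\star)|^2\,\delta_{k^\star}$$
is finite and satisfies (8).

Define a measure on $\mathbb R^d$ by
$$\mu_n=\sigma_n^{-1}\sum_{k\in E,\ k^\star\notin U_n}|f_i(k^\star)|^2\,\delta_k .$$
Lemma 7 gives
$$\int\Psi(k-k_0)\,d\mu_n(k)\asymp1,\qquad\text{uniformly in }n\text{ and }k_0.\tag{10}$$

Since $\Psi(0)>0$, the upper bound in (10) shows that the masses $\mu_n$ of unit balls are uniformly bounded. The function $\Psi$ decays rapidly. So there is $r_0$ such that the region $\|k-k_0\|>r_0$ contributes at most half of the lower bound in (10). Hence $\mu_n(J)\asymp1$ for balls of radius $r_0$. Packing and covering give $\mu_n(J)\asymp|J|$ for all larger balls. Since $A_i(k)=c^{-1}f_i(k^\star)$, this proves (a).

**Proof of (b).** Let $y\notin U_n$ and write $R^ny=(\eta,\zeta)$. Either $\|\eta\|>1$, or $\zeta(O)$ is a non-trivial subgroup of the circle. In both cases some $h\in K_n$ has $|1-y(h)|\ge1$. Therefore
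$$|f_i(y)|\le|(1-y(h))f_i(y)|\le|W\triangle(W+h)|\le\sigma_n .$$
This gives both upper bounds.

Suppose $\delta_i<\delta<\sqrt\rho/\lambda$. Since $|U_l|=\lambda^l|U|$,
$$\int_{\widehat H\setminus U_n}|f_i|^2\le C\sum_{l\ge n}\lambda^{l+1}\delta^{2l}\le C'(\lambda\delta^2)^n .$$
As $\lambda\delta^2<\rho/\lambda$, this contradicts (a).

**Proof of (c).** Use the norm for which $Q$ is a similarity. Then $K_n$ and $U_n$ are balls of radii $\lambda^{-n/m}$ and $\lambda^{n/m}$. So (a) and (b) give the box dimension, the tail estimate and the range of $\beta_i$.

For the Hausdorff dimension, take a strongly connected component of the graph with spectral radius $\rho$, and a fixed path to it from the type of $W$. The Perron eigenvector of this component defines a Markov measure on infinite paths that gives each path of length $n$ mass at most $C\rho^{-n}$. By Step 3 of Lemma 6, it pushes forward to a probability measure on $\partial W$. By (7), a ball of radius $\lambda^{-n/m}$ has mass at most $C\rho^{-n}=C(\lambda^{-n/m})^s$. The mass distribution principle gives $\dim_H\partial W\ge s$. ∎

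## 7. The boundary does not determine the pointwise decay

In this section we use left endpoints as control points. This only translates each window.

### 7.1 Equal boundaries with the two extreme rates

For $\kappa\in\{+1,-1\}$, consider the primitive substitution
$$a_\pm\mapsto a_\pm\,b_\pm\,a_+\,a_-,\qquad b_\pm\mapsto a_\pm\,b_{\pm\kappa}\,a_+\,a_- .$$
It has a legal fixed point with seed $a_-|a_-$. Here $\lambda=4$, $\Gamma=\mathbb Z$, $H=\mathbb Q_2$ and $O=\mathbb Z_2$.

Read the base-4 digits of a position, starting with the least significant. The letter at that position is $b_\pm$ exactly when the first digit is $1$. The letter is determined as soon as a digit $2$ or $3$ occurs, and exchanging $2$ and $3$ at that digit reverses its sign.

Let $C_0\subset\mathbb Z_2$ be the set of numbers with all digits in $\{0,1\}$. For both values of $\kappa$ we get
$$\partial W_{a_\pm}=4C_0,\qquad\partial W_{b_\pm}=1+4C_0.$$
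So $\rho=2$, and the windows partition $\mathbb Z_2$ up to a null set.

The transforms depend only on $z=y(1)$, and $y\in U_n$ means $z^{4^n}=1$. The sums $f_{a_+}+f_{a_-}$ and $f_{b_+}+f_{b_-}$ vanish outside $U_1$. By (6), the vector $g=(f_{a_+}-f_{a_-},\ f_{b_+}-f_{b_-})^{\mathsf T}$ satisfies
$$g(z)=\frac14\begin{pmatrix}1&1\\z&\kappa z\end{pmatrix}g(z^4)+\frac{1_{\{z^4=1\}}}4\begin{pmatrix}z^2-z^3\\0\end{pmatrix}.$$

If $\kappa=-1$, the matrix is $\sqrt2$ times a unitary matrix. So $g=O((\sqrt2/4)^n)$ outside $U_n$. By Theorem C(b), $\delta_i=\sqrt\rho/\lambda$ for every $i$.

If $\kappa=+1$, the recursion gives $g(1)=0$ and $g(\mathrm i)=\frac14(\mathrm i-1,0)^{\mathsf T}$. At $z=e(4^{-n-1})$ with $n\ge1$, both components of $g$ have modulus
$$\frac{\sqrt2}{16}\prod_{l=2}^n\frac{|1+e(4^{-l})|}4\ \asymp\ 2^{-n}.$$
So $\delta_i=\rho/\lambda$ for every $i$.

The two systems have identical window boundaries, yet they attain opposite ends of the interval in Theorem C(b).

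### 7.2 The exponent $1-s$ fails for a PV unit

Take $a\mapsto baa$, $b\mapsto ab$, with tile lengths $\tau$ and $1$. Then $\lambda=\tau^2$, $\Gamma=\mathbb Z[\tau]$ and $H=\mathbb R$. We use the fixed point of the square with seed $a|a$. The window boundaries have Hausdorff dimension $s=\log(1+\sqrt2)/\log\lambda$ [20, Sec. 4]. We show that $\beta_a,\beta_b>1-s$.

Put $X=y(\tau^\star)$ and $Y=y(1^\star)$. Replacing $y$ by $Ry$ replaces $(X,Y)$ by $(X',Y')=(X^2Y,XY)$. We have
$$\underline B(y)=\begin{pmatrix}Y+XY&1\\1&X\end{pmatrix},\qquad\det\underline B(y)=X'+Y'-1 .$$
For $w(y)=(1-Y,\ X-1)^{\mathsf T}$, direct multiplication gives $\underline B(y)\,w(Ry)=\det\underline B(y)\,w(y)$. Also $w(y)\ne0$ for $y\ne0$, because $\Gamma^\star$ is dense.

The right endpoints of the tiles form the same set as the left endpoints. By Theorem B(c), this gives $(1-X)f_a+(1-Y)f_b=0$. Hence $f=gw$ for a scalar function $g$ that is continuous on $\mathbb R\setminus\{0\}$. By (6) for the square,
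$$g(y)=\lambda^{-2}\det\underline B^{(2)}(y)\,g(R^2y).\tag{11}$$

Since $|X'-1|^2+|X'+1|^2=4$,
$$\begin{aligned}|\det\underline B^{(2)}(y)|&=|Y'+(X'-1)|\cdot|X'Y'(X'+1)-1|\\&\le(1+|X'-1|)(1+|X'+1|)\ \le\ (1+\sqrt2)^2 .\end{aligned}$$
Equality throughout would require three things: $X'=\pm\mathrm i$, that $Y'$ is a positive multiple of $X'-1$, and that $X'Y'(X'+1)$ is a negative real number. The first two make $X'Y'(X'+1)$ a positive multiple of $X'(X'^2-1)=\mp2\mathrm i$. So equality never holds for $|X'|=|Y'|=1$.

By compactness, $|\det\underline B^{(2)}|\le\mu^2$ for some $\mu<1+\sqrt2$. Iterate (11) until the argument has modulus in $[1,\lambda^2]$. This gives
$$\beta_a,\ \beta_b\ \ge\ 1-\frac{\log\mu}{\log\lambda}\ >\ 1-s .$$
So the pointwise exponent $1-s$ is not a general law, even in the setting of [1]. The mean-square law of Theorem C(a) holds for every Meyer inflation.

## References

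1. M. Baake, U. Grimm, Fourier transform of Rauzy fractals and point spectrum of 1D Pisot inflation tilings, *Doc. Math.* 25 (2020), 2303–2337; arXiv:1907.11012.
2. M. Baake, N. P. Frank, U. Grimm, Three variations on a theme by Fibonacci, arXiv:1910.00988.
3. M. Baake, F. Gähler, J. Mazáč, A. Mitchell, Diffraction of the Hat and Spectre tilings and some of their relatives, arXiv:2502.03268.
4. M. Baake, F. Gähler, A. Klick, N. Mañibo, J. Mazáč, Renormalisation techniques for inflation systems and some of their applications, arXiv:2606.19645.
5. B. Sing, *Pisot Substitutions and Beyond*, PhD thesis, Universität Bielefeld, 2007.
6. M. Minervino, J. Thuswaldner, The geometry of non-unit Pisot substitutions, *Ann. Inst. Fourier* 64 (2014).
7. J.-Y. Lee, Pure discrete spectrum and regular model sets on some non-unimodular substitution tilings, *Acta Cryst. A* 78 (2022).
8. M. Baake, N. Strungaru, Eberlein decomposition for PV inflation systems, arXiv:2005.06888.
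9. M. Barge, J. Kellendonk, Proximality and pure point spectrum for tiling dynamical systems, *Michigan Math. J.* 62 (2013).
10. F. Gähler, R. Klitzing, The diffraction pattern of self-similar tilings, in *The Mathematics of Long-Range Aperiodic Order*, Kluwer, 1997.
11. B. Solomyak, Eigenfunctions for substitution tiling systems, *Adv. Stud. Pure Math.* 49 (2007).
12. J.-Y. Lee, B. Solomyak, On substitution tilings and Delone sets without finite local complexity, arXiv:1804.10235.
13. D.-J. Feng, M. Furukado, S. Ito, J. Wu, Pisot substitutions and the Hausdorff dimension of boundaries of atomic surfaces, *Tsukuba J. Math.* 30 (2006).
14. J. M. Luck, C. Godrèche, A. Janner, T. Janssen, The nature of the atomic surfaces of quasiperiodic self-similar structures, *J. Phys. A* 26 (1993).
15. A. I. Bufetov, B. Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, arXiv:1305.7373.
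16. R. Salem, *Algebraic Numbers and Fourier Analysis*, Heath, 1963.
17. R. V. Moody, Meyer sets and their duals, in *The Mathematics of Long-Range Aperiodic Order*, Kluwer, 1997.
18. A. Salomaa, M. Soittola, *Automata-Theoretic Aspects of Formal Power Series*, Springer, 1978.
19. L. Brandolini, L. Colzani, G. Travaglini, Irregularities of distribution for bounded sets and half-spaces, *Mathematika* 69 (2023).
20. M. Baake, F. Gähler, J. Mazáč, On the Fibonacci tiling and its modern ramifications, arXiv:2311.05387.
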